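\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\length}{\operatorname{length}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\poin}{\operatorname{P}}
\newcommand{\bettideg}{\beta\text{-}\!\deg}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\lra}{\longrightarrow}
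\newcommand{\ov}{\overline}

\begin{document}

\title[Small finite free complexes]{Small finite free complexes from a tensor square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorems of Iyengar and Walker on finite
free complexes of unexpectedly small rank or homology. The Lefschetz property
used in their argument is replaced by the Jordan form of one operator on a space
of dimension sixteen, and the structure theory of Ext algebras by a calculation
with an explicit two-term complex.
\end{abstract}

\keywords{complete intersection, finite free complex, Betti number, Jordan form}
\subjclass[2020]{13D02 (primary); 13D22, 15A75 (secondary)}

\maketitle

\section{Introduction}

In this note we give a short proof of two theorems of Iyengar and
Walker~\cite[Theorems~3.1 and~4.1]{IW}, which between them disprove the five
conjectures below. They appear here, with their original hypotheses and numerical
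conclusions, as Theorems~\ref{thm:homology} and~\ref{thm:betti}. A \emph{finite
free complex} is a bounded complex of free modules of finite rank. Ranks and
lengths of graded objects are summed over all degrees.

\begin{conj}
\label{conj:group}
Over the group algebra $kE$, with $E\cong(\mathbb Z/p)^r$ and $\chr k=p$, every
finite free complex $F$ that is not exact satisfies $\rank_k\hh(F)\ge 2^r$.
\end{conj}

This is the algebraic form of Carlsson's conjecture on free actions~\cite{Gc}.
A recent preprint of VandeBogert~\cite{Vb} proves it for $p=2$. For odd $p$ and
$r\ge 8$ it fails; see Corollary~\ref{cor:group}. Carlson~\cite{Jc} has extended
the counterexamples to other finite groups, and R\"uping and Stephan~\cite{RS}
have shown that those of \cite{IW} do not come from spaces.

The second conjecture extends to complexes the lower bound on total Betti numbers
proposed by Avramov for modules of finite length, and proved in many cases by
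Walker~\cite{Mw}.

\begin{conj}
\label{conj:rank}
Over a local ring of dimension $d$, a finite free complex whose homology is
non-zero and of finite length has rank at least $2^d$.
\end{conj}

It has two variants. In both, a \emph{free flag} on a module with a square-zero
endomorphism is an exhaustive ascending filtration, starting at zero, that has
free subquotients and is lowered by the endomorphism. A differential graded (DG)
module with a graded free flag is called \emph{semifree}.

\begin{conj}
\label{conj:flag}
The bound in Conjecture~\ref{conj:rank} also holds for differential modules with
a free flag.
\end{conj}

\begin{conj}
\label{conj:dg}
Over $k[t_1,\dots,t_d]$, with each $t_i$ in upper degree two, a semifree DG module
whose cohomology is non-zero and of finite $k$-rank has rank at least $2^d$.
\end{conj}

The first of these is due to Avramov, Buchweitz, and Iyengar~\cite[5.3]{ABI}; the
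second is an algebraic strengthening of Halperin's toral rank
conjecture~\cite{Sh}. Corollaries~\ref{cor:rank} and~\ref{cor:dg} refute all three
statements when $d\ge 8$ and the residual characteristic is not two.

The last conjecture, of Avramov and Buchweitz~\cite[7.5]{AB}, is about infinite
resolutions. Let $M$ be a finitely generated module of infinite projective
dimension over a complete intersection. Its \emph{complexity} $c$ and its
\emph{Betti degree} $\bettideg M>0$ are defined by the growth of its Betti numbers:
\begin{equation}
\label{eq:growth}
\beta_i(M)\sim \frac{\bettideg M}{2^{c-1}(c-1)!}\,i^{c-1}\qquad\text{as } i\to\infty\,.
\end{equation}

\begin{conj}
\label{conj:degree}
Every such module satisfies $\bettideg M\ge 2^{c-1}$.
\end{conj}

Corollary~\ref{cor:degree} gives modules that violate this inequality.

All the examples come from one quadratic element $w$ in an exterior algebra on
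eight generators. The idea of taking a mapping cone on $w$, and hence the examples
themselves, belong to Iyengar and Walker. The new features are two steps in the
verification.

The first is the calculation of the rank of multiplication by $w$. In \cite{IW},
on which \cite{Jc} also relies, it is obtained by summing binomial coefficients,
starting from a Lefschetz theorem of Conca, Herbig, and
Iyengar~\cite[Proposition~A.2]{CHI}. Here the generators are split into two sets
of four. The cokernel of $w$ is then a tensor square over $k[t]$, and its rank is
visibly $10^2+5^2+1^2$. Such a sum of squares is familiar from Frobenius' formula
for the dimension of the centralizer of a matrix, and counting by tensor products
of Jordan blocks is a standard technique; see, for instance, Han and
Monsky~\cite{HM}.

The second is the passage to Betti numbers. In \cite{IW} it uses the
multiplicative structure of $\Ext_R(k,k)$, a result going back to
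Sj\"odin~\cite{Sj}. Here we write down the complex and compute one boundary.
Apart from basic facts on Koszul complexes and on presentations of complete local
rings, the only result used in proving the two theorems is Tate's
resolution~\cite{Ta}, stated in Section~\ref{sec:betti}.

\section{A tensor square in an exterior algebra}
\label{sec:square}

This section contains the one count that the two theorems share.

\begin{proposition}
\label{prp:count}
Let $k$ be a field with $\chr k\ne 2$, let $\Lambda$ be the exterior algebra over
$k$ on $\xi_1,\dots,\xi_d$, where $d\ge 8$, and set
\[
w:=(\xi_1\xi_2+\xi_3\xi_4)-(\xi_5\xi_6+\xi_7\xi_8)\,.
\]
The kernel and the cokernel of multiplication by $w$ on $\Lambda$ each have rank
$126\cdot 2^{d-8}$. The sum of their ranks is thus $2^d-2^{d-6}$.
\end{proposition}

\begin{proof}
The kernel and cokernel of an endomorphism of a finite dimensional space have the
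same rank, and $\Lambda$ is free of rank $2^{d-8}$ over the subalgebra generated by
$\xi_1,\dots,\xi_8$. It therefore suffices to treat the cokernel when $d=8$.

Let $A$ be the exterior algebra on $\xi_1,\dots,\xi_4$, and let $t$ act on it as
multiplication by $u:=\xi_1\xi_2+\xi_3\xi_4$. Under this action
\begin{align*}
&1\mapsto u\mapsto 2\xi_1\xi_2\xi_3\xi_4\mapsto 0\,,\\
&\xi_i\mapsto u\xi_i\mapsto 0 &&\text{for } i=1,2,3,4,\\
&a\mapsto 0 &&\text{for } a=\xi_1\xi_3,\ \xi_1\xi_4,\ \xi_2\xi_3,\ \xi_2\xi_4,\
\xi_1\xi_2-\xi_3\xi_4\,.
\end{align*}
The $u\xi_i$ are the four cubic monomials. As $2$ is invertible, the sixteen
non-zero elements in these chains form a basis of $A$. Hence
\[
A\cong k[t]/(t^3)\oplus \big(k[t]/(t^2)\big)^{4}\oplus \big(k[t]/(t)\big)^{5}\,.
\]
Ten of these summands have length at least $1$, five have length at least $2$, and
one has length $3$.

Identify $\Lambda$ with $A\otimes_kA$, using $\xi_5,\dots,\xi_8$ for the second
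factor. Then $w$ acts as $t\otimes 1-1\otimes t$, so its cokernel is
$A\otimes_{k[t]}A$. A pair of summands of lengths $m$ and $n$ contributes
$\min(m,n)$ to the rank of this tensor product, that is, one for each $j\ge1$ with
$j\le m$ and $j\le n$. Summing over $j$ gives
\[
\rank_k(A\otimes_{k[t]}A)=10^2+5^2+1^2=126\,.\qedhere
\]
\end{proof}

\begin{remark}
The hypothesis on the characteristic is used nowhere else in the proofs. When
$\chr k=2$ the module $A$ has six summands of length two and four of length one,
so the count becomes $10^2+6^2=136$, which exceeds half of $2^8$.
\end{remark}

\section{Complexes with small homology}
\label{sec:homology}

In this section we prove the first theorem and apply it to
Conjecture~\ref{conj:group}.

Let $(R,\fm,k)$ be a commutative noetherian local ring, and $x_1,\dots,x_e$ a
minimal generating set of $\fm$; the number $e$ is the \emph{embedding dimension}
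of $R$. Write the completion $\widehat R$ as $Q/I$, with $(Q,\fn)$ regular and
$I\subseteq\fn^2$. The $x_i$ lift to a regular system of parameters of $Q$, which
we denote by the same letters. The ring $R$ is a \emph{complete intersection of
codimension $r$} when $I$ is generated by a regular sequence $f_1,\dots,f_r$. This
does not depend on the presentation; see \cite[\S2.3]{BH}.

\begin{theorem}
\label{thm:homology}
Every complete intersection $(R,\fm,k)$ of codimension $r\ge 8$ with
$\chr k\ne2$ has a finite free complex $F$ such that
$\length_R\hh(F)=2^r-2^{r-6}$.
\end{theorem}

\begin{proof}
Let $K$ be the Koszul complex on $x_1,\dots,x_e$ over $R$. By a classical result of
Tate~\cite{Ta}, its homology is an exterior algebra $\Lambda$ over $k$ on $r$
generators of degree one. Indeed, the Koszul complexes $K'$ on $x_1,\dots,x_e$ and
$L$ on $f_1,\dots,f_r$ over $Q$ are free resolutions of $k$ and $\widehat R$, and
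$\fm\hh(K)=0$, so there are quasi-isomorphisms of DG algebras
\[
K\lra K\otimes_R\widehat R=K'\otimes_Q\widehat R\longleftarrow K'\otimes_QL
\lra k\otimes_QL=\Lambda\,.
\]
The differential on the last algebra is zero because the $f_j$ lie in $\fn$.

Choose a cycle $z\in K_2$ whose class is the element $w$ of
Proposition~\ref{prp:count}. As in \cite{IW}, let $F$ be the mapping cone of the
chain map $\shift^2K\to K$ given by multiplication by $z$. It is a finite free
complex. By the homology sequence of the cone, $\hh(F)$ is an extension of the
kernel of $w$ on $\Lambda$ by its cokernel. Proposition~\ref{prp:count} gives its
length.
\end{proof}

\begin{corollary}
\label{cor:group}
Conjecture~\ref{conj:group} is false for each odd prime $p$ and each $r\ge 8$.
\end{corollary}

\begin{proof}
Apply the theorem to $kE\cong k[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p)$, over which
length is the same as $k$-rank.
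\end{proof}

\section{Complexes and modules with small Betti numbers}
\label{sec:betti}

In this section we prove the second theorem and apply it to
Conjectures~\ref{conj:rank}--\ref{conj:degree}.

For a bounded complex $N$ of finitely generated $R$-modules, the Betti number
$\beta_i(N):=\rank_k\Tor^R_i(N,k)$ is the rank of the $i$th term of a minimal free
resolution of $N$. Set $\poin_N(t):=\sum_i\beta_i(N)t^i$. An expression
\[
\poin_N(t)=\frac{p_N(t)}{(1-t^2)^n}\,,
\]
with $n\ge0$ and $p_N$ a Laurent polynomial such that $p_N(1)\ne0$, is unique. This
defines $p_N$, and $n$ is the complexity of $N$.

Now let $R$ be a complete intersection of codimension $c$ whose \emph{defining
relations have order at least three}: the presentation $\widehat R=Q/(f_1,\dots,f_c)$
can be chosen with each $f_j$ in $\fn^3$. Regular rings are included, as the case
$c=0$. Write $f_j=\sum_ig_{ij}x_i$ with $g_{ij}\in\fn^2$.
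Tate's theorem~\cite[Theorem~4]{Ta} says that $k$ has the following free resolution
$X$ over $\widehat R$. It is the tensor product of the exterior algebra on
variables $v_1,\dots,v_e$ of degree one and the divided power algebra on variables
$s_1,\dots,s_c$ of degree two. Its differential is the derivation with
\[
\partial v_i=x_i\qquad\text{and}\qquad
\partial s_j^{(n)}=\Big(\sum_ig_{ij}v_i\Big)s_j^{(n-1)}\,.
\]

In particular $\ov X:=X/\fm X$ has zero differential. It equals $V\otimes_k\Gamma$,
where $V$ is the exterior algebra over $k$ on the $v_i$ and $\Gamma$ has Hilbert
series $(1-t^2)^{-c}$. Let $\xi_i$ be the contraction $\partial/\partial v_i$ on
$V$, acting on $\ov X$ through the first factor. The $\xi_i$ anticommute and square
to zero, and the monomials in them carry $v_1\cdots v_e$ to a basis of $V$. So $V$
is free of rank one over the exterior algebra $\Lambda$ on $\xi_1,\dots,\xi_e$.
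Since the $g_{ij}$ lie in $\fn^2$, the boundary of each $y\in X$ can be written as
\begin{equation}
\label{eq:linear}
\partial y=\sum_ix_iy_i\qquad\text{with}\quad \ov{y_i}=\xi_i\ov y\ \text{ in }\ov X\,.
\end{equation}

\begin{theorem}
\label{thm:betti}
Let $(R,\fm,k)$ be a complete intersection of codimension $c$ and embedding
dimension $e\ge8$, with $\chr k\ne2$ and defining relations of order at least
three. There is a complex
\[
F\colon\quad 0\lra M\lra R\lra 0\,,
\]
with $M$ finitely generated and in degree one, such that
$\hh_1(F)\cong k\cong\hh_0(F)$, the complexity of $F$ is $c$, and
\[
p_F(1)=2^e-2^{e-6}\,.
\]
If $c\ge1$, then $M$ also has complexity $c$, and $p_M(1)=2^e-2^{e-6}$.
\end{theorem}

\begin{proof}
Write the element of Proposition~\ref{prp:count} as
$w=\sum_{i,j}b_{ij}\xi_i\xi_j$, where $b_{12}=b_{34}=1$, $b_{56}=b_{78}=-1$, and
all other $b_{ij}$ are zero. Let $P$ be a free $R$-module with basis
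$\varepsilon_1,\dots,\varepsilon_e$, and let $Z\subseteq\fm P$ be the kernel of the
map $P\to R$ with $\varepsilon_j\mapsto x_j$. The elements $x_i\varepsilon_j$ give
a basis of $\fm P/\fm^2P$, so there is an $R$-linear map
\[
\varphi\colon\fm P\to k\qquad\text{with}\quad\varphi(x_i\varepsilon_j)=b_{ij}\,.
\]
Set $M:=P/(Z\cap\Ker\varphi)$, and let $F$ be given by the induced map $M\to R$.
Its image is $\fm$, so $\hh_0(F)=k$. The map $\varphi$ descends to $\fm M$, and
restricts to an isomorphism $\hh_1(F)=Z/(Z\cap\Ker\varphi)\cong k$ because
$\varphi(x_1\varepsilon_2-x_2\varepsilon_1)=1$.

This construction commutes with completion, which preserves Betti numbers. We may
thus assume $R=\widehat R$, so that $\Tor^R(F,k)=\hh(F\otimes_RX)$. The subcomplex
$\shift\hh_1(F)\cong\shift k$ of $F$ has quotient $\fm\hookrightarrow R$, which
maps quasi-isomorphically onto $k$. Tensoring with $X$ gives an exact sequence
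\begin{equation}
\label{eq:les}
\ov X_{n+1}\xrightarrow{\ \delta\ }\ov X_{n-1}\lra\Tor^R_n(F,k)\lra
\ov X_n\xrightarrow{\ \delta\ }\ov X_{n-2}\,.
\end{equation}

To find $\delta$, take $y\in X_n$ and use \eqref{eq:linear} twice to write
$\partial y=\sum_jx_jy_j$ and $\partial y_j=\sum_ix_iy_{ij}$, with
$\ov{y_{ij}}=\xi_i\xi_j\ov y$. The element
$1\otimes y-\sum_j\varepsilon_j\otimes y_j$ of $F\otimes_RX$ lifts $\ov y$, and its
boundary is
\[
1\otimes\partial y-\sum_jx_j\otimes y_j+\sum_j\varepsilon_j\otimes\partial y_j
=\sum_{i,j}x_i\varepsilon_j\otimes y_{ij}\,.
\]
This lies in $\hh_1(F)\otimes_RX$, since its image in $R\otimes_RX$ is
$\partial^2y=0$. Applying $\varphi$ to it gives
\[
\delta(\ov y)=\sum_{i,j}b_{ij}\xi_i\xi_j\ov y=w\ov y\,.
\]
Thus $\delta$ is $w\otimes1$ on $V\otimes_k\Gamma$, and \eqref{eq:les} yields
\[
\poin_F(t)=\frac{\Hilb_{\Ker(w|_V)}(t)+t\Hilb_{V/wV}(t)}{(1-t^2)^c}\,,
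\]
where $\Hilb$ denotes the Hilbert series. As $V\cong\Lambda$,
Proposition~\ref{prp:count} shows that the numerator takes the value $2^e-2^{e-6}$
at $t=1$. This proves the assertions about $F$.

The image of $M\to R$ lies in $\fm$, so splicing this map with a minimal free
resolution of $M$ gives one of $F$. Hence $\poin_F(t)=1+t\poin_M(t)$, that is,
\[
\poin_M(t)=\frac{t^{-1}\big(p_F(t)-(1-t^2)^c\big)}{(1-t^2)^c}\,.
\]
For $c\ge1$ this numerator too takes the value $p_F(1)$ at $t=1$.
\end{proof}

\begin{remark}
The module $M$ is the pushout of $P$ along $\varphi\colon Z\to k$, the usual way to
realize a class in $\Ext^2_R(k,k)$. In \cite{IW} the module is instead extracted
from the resolution of a mapping cone, and is observed, over a regular ring, to be
an extension of $\fm$ by $k$. A related connecting map is computed over a
polynomial ring in \cite[\S5]{CHI}.
\end{remark}

\begin{corollary}
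\label{cor:rank}
Conjectures~\ref{conj:rank} and~\ref{conj:flag} are false over each regular local
ring of dimension $d\ge8$ and residual characteristic different from two.
\end{corollary}

\begin{proof}
Here $c=0$ and $e=d$. A minimal free resolution $G$ of $F$ therefore has rank
$p_F(1)=2^d-2^{d-6}$ and homology of length two. The differential module
$\bigoplus_iG_i$ has the same rank and homology, and homological degree provides a
free flag on it.
\end{proof}

\begin{corollary}
\label{cor:dg}
If $\chr k\ne2$ and $d\ge8$, then $k[t_1,\dots,t_d]$ has a semifree DG module of
rank $2^d-2^{d-6}$ whose cohomology is $k$ in degrees $0$ and $3$, and zero
elsewhere. In particular Conjecture~\ref{conj:dg} is false.
\end{corollary}

\begin{proof}
Construct $F$ as above over the polynomial ring, with $x_i=t_i$, and give each
$t_i$ and $\varepsilon_i$ weight one. Then $F$ is a complex of graded modules, with
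$\hh_0(F)=k$ in weight zero and $\hh_1(F)\cong k$ in weight two. Its minimal graded
free resolution $G$ has rank $2^d-2^{d-6}$, as one sees by localizing at
$(t_1,\dots,t_d)$. Assign upper degree $2j-i$ to the elements of weight $j$ in
$G_i$. This makes $G$ a DG module with the stated cohomology, and the filtration by
$i$ shows that it is semifree.
\end{proof}

\begin{corollary}
\label{cor:degree}
If the ring in Theorem~\ref{thm:betti} is artinian, then $M$ has complexity $c$ and
Betti degree $2^{c-1}-2^{c-7}$. In particular Conjecture~\ref{conj:degree} is false.
\end{corollary}

\begin{proof}
Here $c=e\ge 8$. Compare the expansion of $p_M(t)/(1-t^2)^c$ with
\eqref{eq:growth}, separately for even and for odd $i$. One finds that the even and
the odd coefficients of $p_M$ each add up to $\bettideg M$. Hence
$2\,\bettideg M=p_M(1)=2^c-2^{c-6}$.
\end{proof}

\end{document}
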